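# A one-dimensional proof of well-posedness and of the blow-up rate for the Davey–Stewartson system on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godet proved that the hyperbolic–elliptic Davey–Stewartson system is locally well posed in $H^s(\mathbb T^2)$ for $s>1/2$, and that a solution with finite lifespan $T^*$ satisfies $\|u(t)\|_{H^s}\ge C(T^*-t)^{-s/2}$. We give a short, self-contained proof of the whole theorem, including existence and uniqueness in the Bourgain space. It rests on two elementary facts about the circle: the $L^4$ estimate for the Schrödinger equation and the algebra property of $H^s(\mathbb T)$. It uses no dyadic decomposition, no frequency-localized Strichartz estimate on $\mathbb T^2$, and no rescaling of the torus.

## 1. Introduction

### The theorem

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with normalized measure, and write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The operator $P=-\partial_x^2+\partial_y^2$ has symbol $p(k)=m^2-n^2$ at $k=(m,n)\in\mathbb Z^2$. Consider
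$$
i\partial_tu+Pu=-N(u),\qquad N(u)=K(|u|^2)\,u,\qquad u(0)=u_0, \tag{1}
$$
where $K$ is a Fourier multiplier on $\mathbb T^2$ with bounded real symbol. The Davey–Stewartson equation of [7, Theorem 1] is the case $K=1+E$, where $E$ has symbol $2m^2/(m^2+n^2)$ for $k\neq0$ and $0$ for $k=0$. The case $K=1$ is the cubic hyperbolic Schrödinger equation.

A hat denotes spatial Fourier coefficients, and $\widetilde u(\tau,k)=\int_{\mathbb R} e^{-it\tau}\widehat u(t,k)\,dt$. The Bourgain space $X^{s,b}$ has norm
$$
\|u\|_{X^{s,b}}=\big\|\langle k\rangle^s\langle\tau-p(k)\rangle^b\,\widetilde u\big\|_{L^2_\tau\ell^2_k}\approx\|e^{-itP}u\|_{H^b(\mathbb R;H^s)}.
$$
The space $X^{s,b}_T$ consists of the restrictions to $[0,T]$, with the quotient norm. The second expression shows that multiplication by a function in $C_c^\infty(\mathbb R_t)$ is bounded on $X^{s,b}$. It also shows that $X_T^{s,b}\subset C([0,T];H^s)$ when $b>1/2$.

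**Theorem.** *Let $s>1/2$ and $1/2<b<5/8$.*

1. *For every $u_0\in H^s(\mathbb T^2)$ there are $T>0$ and a solution $u\in X^{s,b}_T$ of (1). For every $T>0$ there is at most one solution in $X^{s,b}_T$. On each ball of $H^s$ the existence time can be chosen uniformly, and $u_0\mapsto u\in X_T^{s,b}$ is Lipschitz.*

2. *The norm $M=\|u(t)\|_{L^2}$ is conserved. If the maximal time of existence $T^*$ is finite, then*
$$
\|u(t)\|_{H^s}\ \ge\ \frac{\min\{M,\;c\,M^{1-2s}\}}{(T^*-t)^{s/2}}\qquad\text{for all }0\le t<T^*,
$$
*where $c>0$ is independent of $u_0$.*

For $K=1+E$ this contains Godet's theorem.

### Previous work

For $K=1$, well-posedness for $s>1/2$ follows from the sharp $L^4$ Strichartz estimate for $e^{itP}$ on $\mathbb T^2$, due to Wang [14] and Godet–Tzvetkov [8]. Başakoğlu, Oh and Wang [2] later proved unconditional well-posedness for that equation in Fourier–Lebesgue spaces.

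Godet's proof [7] for $K=1+E$ starts from the semiclassical Strichartz estimate of [8] and transfers it to tori of size $L$, uniformly in $L\geq1$. It then derives bilinear estimates on frequency cubes and refines them by interpolation on dyadic modulation shells. The nonlinear estimate is a sum over eight dyadic parameters, with a case distinction and a further decomposition into cubes for the nonlocal term. The blow-up rate comes from rescaling the solution to a large torus.

Liu and Zheng [11] recently treated a family of hyperbolic–elliptic Davey–Stewartson systems, using frequency-localized bilinear estimates and $U^p$–$V^p$ spaces. They obtain well-posedness for $s>0$ under a relation between the coefficients that holds in the integrable case. When the relation fails, they obtain well-posedness for $s>1/2$ and show that the flow is not $C^3$ on $H^{1/2}$. The blow-up rate is not part of their statement, and I know of no earlier proof of it besides Godet's. For $K=1$, Shen and Wang [12] proved norm inflation for all $s\le1/2$ with $s\ne0$.

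### What is new

The contribution of this note is the proof. It has three ideas.

- **One derivative direction at a time.** We have $H^s(\mathbb T^2)=L^2_xH^s_y\cap L^2_yH^s_x$. For the first space we use only the dispersion in $x$, and regard $u$ as a function of $(t,x)$ with values in the algebra $H^s(\mathbb T_y)$. For the second we exchange $x$ and $y$. The nonlinear estimate then becomes Hölder's inequality.
- **The nonlocal operator acts on a Hilbert space.** In this argument $K$ is only applied in $L^2_{t,x}H^s_y$ and $L^2_{t,y}H^s_x$, where it is bounded by Plancherel's theorem.
- **A weight replaces the rescaled tori.** With the frequency weight $\langle k/\lambda\rangle^s$, one contraction argument gives both parts of the theorem.

The ingredients are known. Lemma 2 is a non-endpoint form of Bourgain's $L^4$ estimate on the circle [4], which goes back to Zygmund [15]. We prove it by the standard Cauchy–Schwarz method (compare [9]). Combining Strichartz estimates in some variables with a Sobolev algebra in the others is the method of Tzvetkov and Visciglia [13] on products of $\mathbb R^d$ with a compact manifold. Related uses of partial regularity appear in [1, 3, 10]. I have not found this method applied to (1).

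The proof below uses only Plancherel's theorem, the inequalities of Hölder, Minkowski, Young and Sobolev, and the contraction principle.

## 2. Three estimates

Fix $s>1/2$ and $b\in(1/2,5/8)$, and let $\lambda\ge1$ and $T>0$ be parameters. Implicit constants may depend on the fixed exponents, on $K$, and on $\max(1,T)$. In particular, **they are uniform in $\lambda\ge1$ and $0<T\le1$.**

For $g$ on $\mathbb T$ and $f$ on $\mathbb T^2$, put
$$
\|g\|_{\mathcal H}=\|\langle n/\lambda\rangle^s\,\widehat g(n)\|_{\ell^2(\mathbb Z)},\qquad
\|f\|_{H^s_\lambda}=\|\langle k/\lambda\rangle^s\,\widehat f(k)\|_{\ell^2(\mathbb Z^2)}.
$$
For a time interval $I$, let $Y^q(I)$ be the Banach space with norm
$$
\|u\|_{Y^q(I)}=\|u\|_{L^q_{t,x}(I\times\mathbb T;\,\mathcal H_y)}+\|u\|_{L^q_{t,y}(I\times\mathbb T;\,\mathcal H_x)}.
$$
Changing $\lambda$ replaces these norms by equivalent ones, so the spaces themselves do not depend on $\lambda$. We will solve (1) in $Y^4([0,T])$.

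### The nonlinear estimate

**Lemma 1.** *For every interval $I$,*
$$
\|K(u\bar v)\,w\|_{Y^{4/3}(I)}\lesssim\lambda\,\|u\|_{Y^4(I)}\|v\|_{Y^4(I)}\|w\|_{Y^4(I)}.
$$

*Proof.* Since $s>1/2$ and $\lambda\ge1$, we have $\sum_n\langle n/\lambda\rangle^{-2s}\lesssim\lambda$. Hence $\|\widehat g\|_{\ell^1}\lesssim\lambda^{1/2}\|g\|_{\mathcal H}$. The inequality $\langle\xi+\eta\rangle^s\lesssim\langle\xi\rangle^s+\langle\eta\rangle^s$ and Young's inequality give
$$
\|gh\|_{\mathcal H}\lesssim\|g\|_{\mathcal H}\|\widehat h\|_{\ell^1}+\|\widehat g\|_{\ell^1}\|h\|_{\mathcal H}\lesssim\lambda^{1/2}\|g\|_{\mathcal H}\|h\|_{\mathcal H}.
$$
Conjugation is an isometry of $\mathcal H$. By Plancherel, $K$ is bounded on $L^2_{t,x}\mathcal H_y$, with norm at most the sup norm of its symbol. Hölder's inequality in $(t,x)$ now gives
$$
\begin{aligned}
\|K(u\bar v)w\|_{L^{4/3}_{t,x}\mathcal H_y}
&\lesssim\lambda^{1/2}\|K(u\bar v)\|_{L^2_{t,x}\mathcal H_y}\|w\|_{L^4_{t,x}\mathcal H_y}\\
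&\lesssim\lambda^{1/2}\|u\bar v\|_{L^2_{t,x}\mathcal H_y}\|w\|_{L^4_{t,x}\mathcal H_y}\\
&\lesssim\lambda\,\|u\|_{L^4_{t,x}\mathcal H_y}\|v\|_{L^4_{t,x}\mathcal H_y}\|w\|_{L^4_{t,x}\mathcal H_y}.
\end{aligned}
$$
The same holds with $x$ and $y$ exchanged. ∎

### The $L^4$ estimate on the circle

**Lemma 2.** *Let $a>3/8$ and $\omega(m)=\gamma m^2+\theta$, with $\gamma,\theta\in\mathbb R$ and $\gamma\ne0$. Put $W(\tau,m)=\langle T(\tau-\omega(m))\rangle^a$. For functions on $\mathbb R\times\mathbb T$,*
$$
\|g\|_{L^4}\lesssim T^{-3/8}\|W\widetilde g\|_{L^2_\tau\ell^2_m},\qquad
\|W^{-1}\widetilde h\|_{L^2_\tau\ell^2_m}\lesssim T^{-3/8}\|h\|_{L^{4/3}}.
$$
*The constants may depend on $a$ and $\gamma$, but not on $\theta$.*

*Proof.* The second inequality is dual to the first. For the first we may assume $a<1/2$ and, by density, that $\widetilde g$ is bounded with compact support. Cauchy–Schwarz gives the pointwise bound
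$$
|\widetilde g*\widetilde g|^2\le(W^{-2}*W^{-2})\,\big(|W\widetilde g|^2*|W\widetilde g|^2\big)
$$
on $\mathbb R\times\mathbb Z$. Therefore
$$
\|g\|_{L^4}^4\approx\|\widetilde g*\widetilde g\|_2^2\le\|W^{-2}*W^{-2}\|_\infty\,\|W\widetilde g\|_2^4,
$$
and it suffices to prove $W^{-2}*W^{-2}\lesssim T^{-3/2}$.

For $1/4<a<1/2$ we have
$$
\int_{\mathbb R}\langle r\rangle^{-2a}\langle r-\rho\rangle^{-2a}\,dr\lesssim\langle\rho\rangle^{1-4a}.
$$
Indeed, the integral is bounded uniformly in $\rho$ by Cauchy–Schwarz, and it is at most $\int|r|^{-2a}|r-\rho|^{-2a}dr=C|\rho|^{1-4a}$. Integrating in the time frequency thus gives
$$
(W^{-2}*W^{-2})(\tau,m)\lesssim T^{-1}\sum_{j\in\mathbb Z}\langle Tq(j)\rangle^{1-4a},\qquad q(j)=\omega(j)+\omega(m-j)-\tau.
$$
Factor the quadratic as $q(j)=2\gamma(j-z_1)(j-z_2)$, with $z_1,z_2\in\mathbb C$. Then $|q(j)|\ge2|\gamma|\min_{\ell}(j-\operatorname{Re}z_\ell)^2$. Comparing the sum with an integral, we get
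$$
\sum_j\langle Tq(j)\rangle^{1-4a}
\lesssim\sup_{\rho\in\mathbb R}\sum_j\langle T(j-\rho)^2\rangle^{1-4a}
\le2+\int_{\mathbb R}\langle Tr^2\rangle^{1-4a}\,dr\lesssim T^{-1/2}.
$$
The last integral converges because $2(4a-1)>1$. ∎

We now apply this to each Fourier mode in the remaining variable. For $a\in\mathbb R$, set
$$
\|u\|_{Z^a}=\big\|\langle k/\lambda\rangle^s\langle T(\tau-p(k))\rangle^a\,\widetilde u\big\|_{L^2_\tau\ell^2_k}.
$$
For fixed $\lambda$ and $T$ this is an equivalent norm on $X^{s,a}$. We claim that, for $a>3/8$,
$$
\|u\|_{Y^4(\mathbb R)}\lesssim T^{-3/8}\|u\|_{Z^a},\qquad
\|F\|_{Z^{-a}}\lesssim T^{-3/8}\|F\|_{Y^{4/3}(\mathbb R)}. \tag{2}
$$
To see this, write $u=\sum_nu_n(t,x)e^{iny}$ and $F=\sum_nF_n(t,x)e^{iny}$. Since $4/3\le2\le4$, Minkowski's inequality gives
$$
\|u\|_{L^4_{t,x}\mathcal H_y}^2\le\sum_n\langle n/\lambda\rangle^{2s}\|u_n\|_{L^4}^2,\qquad
\sum_n\langle n/\lambda\rangle^{2s}\|F_n\|_{L^{4/3}}^2\le\|F\|_{L^{4/3}_{t,x}\mathcal H_y}^2.
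$$
Apply Lemma 2 to $u_n$ and $F_n$, with $\gamma=1$ and $\theta=-n^2$. Do the same with $x$ and $y$ exchanged, now with $\gamma=-1$ and $\theta=m^2$. Adding the results proves (2), because
$$
\langle k/\lambda\rangle^{2s}\approx\langle m/\lambda\rangle^{2s}+\langle n/\lambda\rangle^{2s}.
$$
In particular, $X_T^{s,b}\subset Y^4([0,T])$.

### The linear estimate

**Lemma 3.** *Let $I=[0,T]$. For $f\in H^s(\mathbb T^2)$ and $F\in Y^{4/3}(I)$, define, Fourier coefficient by Fourier coefficient,*
$$
u(t)=e^{itP}f+i\int_0^te^{i(t-t')P}F(t')\,dt'.
$$
*Then $(f,F)\mapsto u$ is a bounded linear map from $H^s\times Y^{4/3}(I)$ to $X_T^{s,b}$, and*
$$
\|u\|_{Y^4(I)}\lesssim T^{1/8}\|f\|_{H^s_\lambda}+T^{1/4}\|F\|_{Y^{4/3}(I)}. \tag{3}
$$

*Proof.* Extend $F$ by zero, so that the formula defines $u$ for all $t\in\mathbb R$. Put $U=e^{-|t|/T}u$ and $G=e^{-t/T}F$. Then
$$
U(t)=e^{-|t|/T}e^{itP}f+i\int_{-\infty}^te^{-(t-t')/T}e^{i(t-t')P}G(t')\,dt'.
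$$
The last term is a convolution in time. Hence, with $\sigma=\tau-p(k)$,
$$
\widetilde U(\tau,k)=\frac{2T}{1+T^2\sigma^2}\,\widehat f(k)+\frac{iT}{1+iT\sigma}\,\widetilde G(\tau,k).
$$
Take the $Z^b$ norm, and use the second inequality of (2) with $a=1-b>3/8$:
$$
\|U\|_{Z^b}\lesssim T^{1/2}\|f\|_{H^s_\lambda}+T\|G\|_{Z^{b-1}}
\lesssim T^{1/2}\|f\|_{H^s_\lambda}+T^{5/8}\|F\|_{Y^{4/3}(I)}.
$$
On $I$ we have $u=e^{t/T}U$ and $e^{t/T}\le e$. So the first inequality of (2), with $a=b$, gives (3).

Finally, choose $\chi\in C_c^\infty(\mathbb R)$ equal to $e^{t/T}$ on $I$. Then $\chi U\in X^{s,b}$ agrees with $u$ on $I$, which proves the boundedness into $X^{s,b}_T$. ∎

## 3. Proof of the theorem

**The class of solutions.** We have $H^s(\mathbb T^2)\subset L^4$ and, by duality, $L^{4/3}\subset H^{-s}$. So if $u\in C([0,T];H^s)$, then $N(u)\in C([0,T];H^{-s})$. For such $u$, equation (1) means
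$$
\partial_t\widehat u(t,k)=ip(k)\,\widehat u(t,k)+i\,\widehat{N(u)}(t,k)\qquad(k\in\mathbb Z^2), \tag{4}
$$
together with $u(0)=u_0$. This is equivalent to
$$
u=\Phi(u):=e^{itP}u_0+i\int_0^te^{i(t-t')P}N(u(t'))\,dt'.
$$
Let $I=[0,T]$. By Lemmas 1 and 3, $\Phi$ maps $Y^4(I)$ into $X^{s,b}_T\subset C(I;H^s)\cap Y^4(I)$. For every $T>0$, the following three classes therefore coincide:

- the fixed points of $\Phi$ in $Y^4(I)$;
- the solutions in $X^{s,b}_T$;
- the solutions in $C(I;H^s)\cap Y^4(I)$.

The last description shows that solutions can be restricted, translated in time, and concatenated.

**Existence.** Let $T\le1$, and write $\|\cdot\|$ for the norm of $Y^4([0,T])$. Note that
$$
N(u)-N(v)=K\big((u-v)\bar u\big)u+K\big(v\,\overline{(u-v)}\big)u+K(|v|^2)(u-v).
$$
By Lemmas 1 and 3 there is a constant $A$, independent of $\lambda$ and $T$, such that
$$
\|\Phi(u)\|\le AT^{1/8}\|u_0\|_{H^s_\lambda}+A\lambda T^{1/4}\|u\|^3
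$$
and
$$
\|\Phi(u)-\Phi(v)\|\le A\lambda T^{1/4}(\|u\|+\|v\|)^2\,\|u-v\|. \tag{5}
$$
Suppose that $\|u_0\|_{H^s_\lambda}\le R$ and $16A^3\lambda T^{1/2}R^2\le\frac12$. Then $\Phi$ maps the closed ball $\|u\|\le2AT^{1/8}R$ into itself, and has Lipschitz constant at most $\frac12$ there. With $c_0=(32A^3)^{-2}$, the contraction principle gives the following statement.

> $(\ast)$ For every $\lambda\ge1$ and $R>0$, if $\|u_0\|_{H^s_\lambda}\le R$, then (1) has a solution in $X^{s,b}_T$ with $T=\min\{1,\;c_0\lambda^{-2}R^{-4}\}$.

The case $\lambda=1$ gives existence, with a time that is uniform on balls of $H^s$. For two data $u_0,v_0$ in such a ball, the same estimates give
$$
\|u-v\|\le AT^{1/8}\|u_0-v_0\|_{H^s}+\tfrac12\|u-v\|.
$$
So the solution map is Lipschitz into $Y^4([0,T])$. By Lemmas 1 and 3 it is then Lipschitz into $X^{s,b}_T$.

**Uniqueness.** Let $u,v\in X_T^{s,b}$ be solutions with the same datum, where $T>0$ is arbitrary. Take $\lambda=1$, and let $B$ bound their $Y^4([0,T])$ norms. Divide $[0,T]$ into intervals of length $\delta\le1$ with $4A\delta^{1/4}B^2<1$. Applying (5) on these intervals in turn gives $u=v$.

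This proves part 1. It also gives a unique maximal solution on an interval $[0,T^*)$, which lies in $X^{s,b}_T$ for every $T<T^*$.

**Conservation of mass.** By (4),
$$
|\widehat u(t,k)|^2-|\widehat u_0(k)|^2=-2\operatorname{Im}\int_0^t\widehat{N(u)}(t',k)\,\overline{\widehat u(t',k)}\,dt'.
$$
We may sum over $k$ under the integral, since $u$ is continuous in $H^s$ and $N(u)$ is continuous in $H^{-s}$. This gives
$$
\|u(t)\|_{L^2}^2-\|u_0\|_{L^2}^2=-2\operatorname{Im}\int_0^t\!\!\int_{\mathbb T^2}K(|u|^2)\,|u|^2=0,
$$
because $K$ is self-adjoint on $L^2$.

**The blow-up rate.** Suppose $T^*<\infty$. Then $M=\|u_0\|_{L^2}>0$, since the zero solution is global. Fix $t\in[0,T^*)$ and choose
$$
\lambda=\big(\|u(t)\|_{H^s}/M\big)^{1/s}.
$$
By conservation of mass, $\lambda\geq1$ and
$$
\|u(t)\|_{H^s_\lambda}\lesssim\|u(t)\|_{L^2}+\lambda^{-s}\|u(t)\|_{H^s}=2M.
$$
Apply $(\ast)$ with datum $u(t)$, and concatenate the resulting solution with $u|_{[0,t]}$. By maximality of $T^*$,
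$$
T^*-t\ \ge\ \min\{1,\,c_1\lambda^{-2}M^{-4}\}\ \ge\ \lambda^{-2}\min\{1,\,c_1M^{-4}\},
$$
where $c_1>0$ is independent of $u_0$ and $t$. Hence
$$
\|u(t)\|_{H^s}=M\lambda^s\ \ge\ \frac{\min\{M,\;c_1^{s/2}M^{1-2s}\}}{(T^*-t)^{s/2}}.
$$
This proves part 2. ∎

## 4. Remarks

**Other tori and signatures.** Lemma 2 allows any $\gamma\ne0$. The theorem and its proof therefore hold unchanged for $P=\alpha\partial_x^2+\beta\partial_y^2$ with real $\alpha,\beta\ne0$. This covers the hyperbolic–elliptic and elliptic–elliptic Davey–Stewartson systems [5, 6] on every rectangular torus, rational or not, with either sign in front of each nonlinear term.

**Why the algebra threshold is natural.** It may seem wasteful to ignore the dispersion in one variable. However, $P$ annihilates every function of $x+y$. For $K=1+E$ and smooth $g$, the function
$$
u(t,x,y)=g(x+y)\exp\Big(it\big(2|g(x+y)|^2-\|g\|_{L^2(\mathbb T)}^2\big)\Big)
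$$
solves (1), since the symbol of $E$ equals $1$ at $(m,m)$ for $m\ne0$. So the equation contains a one-dimensional cubic equation with no dispersion at all. Solutions of this kind appear for $K=1$ in [7], and they drive the norm inflation for $0<s\le1/2$ in [12].
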